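# Cluster synchronization in complex networks of Hindmarsh–Rose neurons: the exact pattern of desynchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which clusters survive when a synchronized network of Hindmarsh–Rose neurons loses stability. For every connected undirected network and every coupling strength, two neurons coincide on the unstable manifold of the synchronous state if and only if they share a cell of one explicit partition. This is the coarsest externally equitable partition on whose cells all unstable Laplacian modes are constant. The proof continues solutions to complex time. It needs no symmetry, no genericity of the vector field, and no approximation of the cluster trajectories. The result gives an exact threshold for each pair of nodes and identifies the pattern produced by removing a link. It also shows that the rule based on eigenvectors alone can miss this threshold by an arbitrarily large factor.

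## I. INTRODUCTION

Identical chaotic oscillators can synchronize when they are coupled diffusively, and the master stability function (MSF) decides whether the synchronous state is linearly stable [1]. When it is unstable, some groups of oscillators may still move together. Such clusters are supported by network symmetries [2] and, more generally, by externally equitable partitions [3,4]. A network may have exponentially many of these partitions, so one would like to know which of them is selected.

Cao et al. [5] studied this question with five Hindmarsh–Rose (HR) circuits. Removing one link from the synchronized network destroyed all synchrony, whereas removing another left two synchronized pairs. They explained this by two eigenvalue inequalities for a given reflection symmetry, on the approximation that each cluster moves statistically like an isolated neuron. Under a similar approximation, Bayani et al. [6] proposed a prediction for arbitrary networks: two nodes synchronize once all unstable Laplacian eigenvectors have equal entries on them. Unstable eigenvectors had earlier been used to describe desynchronization bursts [7].

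Rigorous results cover only parts of the problem. Lyapunov and contraction methods give sufficient conditions for a prescribed partition to attract [8,9], but they do not show that any other pair separates. Results that exclude synchrony outside equitable partitions rely on perturbing the vector field [10,11], so they do not apply to a fixed model such as the HR neuron.

Here we solve the selection problem exactly for the motions that emerge from synchrony. The main difficulty is that a pair which agrees in every unstable mode may still be separated by the nonlinearity, at an arbitrarily high order. We handle all orders at once by following solutions around their singularities in complex time. The use of complex-time monodromy to exclude hidden relations is borrowed from non-integrability theory [12].

Section II introduces the model, and Sec. III states the results. Section IV gives the proofs and applies them to link removal. Section V discusses their scope.

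## II. MODEL AND SETUP

Let $L$ be the Laplacian of a connected undirected network with $N$ nodes and positive link weights. Its eigenvalues are $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. For $\varepsilon>0$ we consider

$$
\begin{aligned}
\dot x_k&=y_k-ax_k^3+bx_k^2-z_k+I-\varepsilon(Lx)_k,\\
\dot y_k&=c-dx_k^2-y_k,\\
\dot z_k&=r[s(x_k-x_R)-z_k].
\end{aligned}\tag{1}
$$

We assume $a,d,r,s>0$ and $r\ne1$. The *standard parameters*, used in Ref. [5], are

$$(a,b,c,d,r,s,x_R,I)=(1,3,1,5,0.006,4,-1.6,3.2).$$

Write $X=(x,y,z)\in\mathbb R^{3N}$ and

$$\|X\|^2=|x|^2+g|y|^2+|z|^2/(rs).$$

If $0<g<4a/d^2$, the form $-ax_k^4-gdx_k^2y_k-gy_k^2$ is negative definite in $(x_k^2,y_k)$. Hence $\|X\|$ decreases outside a large ball, and solutions are bounded in forward time.

**Partitions.** For a partition $\mathcal P$ of the nodes, let $\mathbb R^{\mathcal P}$ be the space of vectors that are constant on its cells. We call $\mathcal P$ *equitable* (externally equitable in Ref. [4]) if, for any two distinct cells $V,V'$, the sum $\sum_{l\in V'}L_{kl}$ is the same for all $k\in V$. Then $L$ preserves $\mathbb R^{\mathcal P}$ and its orthogonal complement, and Eq. (1) preserves $\Delta_{\mathcal P}=(\mathbb R^{\mathcal P})^3$.

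Given a subspace $E\subset\mathbb R^N$, group together the nodes on which every vector of $E$ agrees. Then split cells according to the above sums until the partition is equitable, and call the result $\mathcal P(E)$. This is ordinary colour refinement (cf. Ref. [13]), and it needs at most $N-1$ splits. Each split is forced, so

$$\text{every equitable }\mathcal Q\text{ with }E\subset\mathbb R^{\mathcal Q}\text{ refines }\mathcal P(E).\tag{2}$$

Let $E_{\le\lambda}$ be the span of the eigenvectors of $L$ with eigenvalue at most $\lambda$. For $i\neq j$, define

$$\mu_{ij}=\min\{\lambda:\ i,j\text{ lie in different cells of }\mathcal P(E_{\le\lambda})\}.$$

**The synchronous state.** Fix an ergodic invariant probability measure $\nu$ of the isolated neuron, for example one on a chaotic attractor. Let $\gamma(t)=(x,y,z)$ be a $\nu$-typical trajectory. If $\nu$ is carried by an equilibrium, we require the equilibrium to have an eigenvalue with positive real part, and we take for $\gamma$ a nonconstant trajectory in its unstable manifold. In every case $\gamma$ is nonconstant and bounded on $\mathbb R$.

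The MSF $\Lambda(\sigma)$ is the largest Lyapunov exponent, with respect to $\nu$, of the equation for $\psi=(\xi,\eta,\zeta)$,

$$
\dot\xi=(2bx-3ax^2-\sigma)\xi+\eta-\zeta,\qquad
\dot\eta=-2dx\xi-\eta,\qquad
\dot\zeta=r(s\xi-\zeta).\tag{3}
$$

Let $E^u$ be the span of the eigenvectors of $L$ with $\Lambda(\varepsilon\lambda)>0$. Let $\mathcal U$ be the set of network states whose solutions approach the synchronous solution $\mathbf 1\otimes\gamma(t)$ exponentially as $t\to-\infty$.

We use two standard facts, valid for $\nu$-almost every $\gamma$ [14]. At an equilibrium they follow from the classical unstable manifold theory.

* **(F1)** $\mathcal U$ is an immersed $C^1$ manifold. Its tangent space at $\mathbf 1\otimes\gamma(0)$ is spanned by the vectors $v\otimes\psi(0)$, where $Lv=\lambda v$ and $\psi$ solves Eq. (3) with $\sigma=\varepsilon\lambda$ and decays exponentially as $t\to-\infty$. A nonzero such $\psi$ exists exactly when $\Lambda(\varepsilon\lambda)>0$.
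* **(F2)** If $\Lambda(\sigma)\le0$, then for every $\delta>0$ the propagator of Eq. (3) from $t'$ to $t$ has norm at most $C_\delta e^{\delta|t'|}$ for $t'\le t\le0$.

## III. MAIN RESULTS

**Theorem 1 (exact pattern).** *Let $\mathcal P=\mathcal P(E^u)$.*

*(i) $\mathcal U\subset\Delta_{\mathcal P}$.*

*(ii) Take a $C^1$ curve $X^{(h)}$ in $\mathcal U$ with $X^{(0)}=\mathbf 1\otimes\gamma(0)$, whose initial tangent avoids a certain finite union of proper subspaces of the tangent space. For all small $h>0$, the solution through $X^{(h)}$ has $x_i\not\equiv x_j$ whenever $i$ and $j$ lie in different cells of $\mathcal P$.*

*In particular, two neurons coincide on $\mathcal U$ if and only if they share a cell of $\mathcal P$.*

Thus, for nodes in different cells, arbitrarily small deviations from synchrony can grow into a difference $|x_i-x_j|$ of fixed size.

The theorem holds for any shape of the MSF. For the chaotic attractor at the standard parameters, the numerical MSF of Ref. [5] has a single crossing, at $\sigma_c\approx0.94$:

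$$\Lambda(\sigma)>0\ \text{ for }0<\sigma<\sigma_c,\qquad \Lambda(\sigma)\le0\ \text{ for }\sigma\ge\sigma_c.\tag{4}$$

Whenever Eq. (4) holds, Theorem 1 gives the exact criterion

$$x_i\equiv x_j\ \text{ on }\mathcal U\quad\Longleftrightarrow\quad\varepsilon\ge\sigma_c/\mu_{ij}.\tag{5}$$

Equation (5) replaces the approximate inequalities of Ref. [5], and it covers every pair in every network.

To control solutions far from synchrony, we add a global estimate. Let $\Pi$ denote averaging over the cells of a partition, and put $e=(1-\Pi)X$.

**Theorem 2 (global attraction).** *Suppose $d<2b$, and take $g=3a/(2bd)$. Let $\mathcal P$ be equitable, and let $\lambda_\perp$ be the smallest eigenvalue of $L$ on $(\mathbb R^{\mathcal P})^\perp$. Add a bounded disturbance $f(t)$ to Eq. (1). If $\varepsilon\lambda_\perp>b^2/(3a)$, every solution satisfies*

$$\|e(t)\|\le e^{-\chi t}\|e(0)\|+\chi^{-1}\sup\|(1-\Pi)f\|,$$

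*where $\chi=\min\{\varepsilon\lambda_\perp-b^2/(3a),\ 1-d/(2b),\ r\}$.*

Theorem 2 uses a standard method [8,9], and quadratic estimates of this kind are known for HR neurons [15,16]. We claim no novelty for its constant. Combined with Theorem 1, it gives a two-sided result that needs no numerical input.

Call $i$ and $j$ *uniformly synchronized* if the difference of their states tends to zero, uniformly on bounded sets of initial conditions.

**Corollary 3.** *At the standard parameters, in every network, $i$ and $j$ are uniformly synchronized if $\varepsilon\mu_{ij}>3$. They are not uniformly synchronized if $\varepsilon\mu_{ij}\le5/4$.*

## IV. THEORETICAL ANALYSIS

### A. Persistence of the clusters

Let $G$ be the vector field of Eq. (1). For an equitable partition, $G(\Pi X)\in\Delta_{\mathcal P}$, so

$$\dot e=(1-\Pi)[G(X)-G(\Pi X)].\tag{6}$$

*Proof of Theorem 1(i).* On a solution in $\mathcal U$, both $X-\mathbf 1\otimes\gamma$ and $e$ are $O(e^{-\chi'|t|})$ as $t\to-\infty$, for some $\chi'>0$. Equation (6) becomes

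$$\dot e=DG(\mathbf 1\otimes\gamma)\,e+O(e^{-\chi'|t|}|e|).$$

Since $E^u\subset\mathbb R^{\mathcal P}$, every mode present in $e$ has $\Lambda\le0$. Apply (F2) with $\delta<\chi'$. Gronwall's inequality gives

$$|e(0)|\le Ce^{\delta T}|e(-T)|\le C'e^{(\delta-\chi')T}.$$

Letting $T\to\infty$ gives $e(0)=0$. ∎

*Proof of Theorem 2.* Consider one node, and write $(\xi,\eta,\zeta)$ for its components of $e$. Let $q$ be the sum of its $x$-values in $X$ and $\Pi X$, and put $q_0=2b/(3a)$, so that $gd=1/q_0$. Use $x^2+xx'+x'^2\ge\frac34(x+x')^2$. The contribution of this node to $\frac12\frac{d}{dt}\|e\|^2$, apart from coupling and disturbance, is then at most

$$\Big[\frac{b^2}{3a}-\frac{3a}4(q-q_0)^2\Big]\xi^2+\Big(1-\frac q{q_0}\Big)\xi\eta-g\eta^2-\frac{\zeta^2}s .$$

The cross term is at most $\frac{3a}4(q-q_0)^2\xi^2+\frac{d}{2b}\,g\eta^2$. The coupling contributes at most $-\varepsilon\lambda_\perp\sum\xi^2$. Therefore

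$$\tfrac12\tfrac{d}{dt}\|e\|^2\le-\chi\|e\|^2+\|e\|\,\|(1-\Pi)f\|,$$

and integration proves the claim. ∎

### B. A single neuron in complex time

For the isolated neuron, put

$$w=1/x,\qquad \rho=|w|,\qquad m=[a-bw-w^3(y-z+I)]^{-1}.$$

Then $\dot x=-1/(mw^3)$. With $w$ as the independent variable,

$$\frac{dt}{dw}=mw,\qquad \frac{dy}{dw}=m\Big(cw-\frac dw-wy\Big),\qquad \frac{dz}{dw}=mr(s-sx_Rw-wz).\tag{7}$$

An *end* of $\gamma$ is an analytic continuation in complex time during whose last part $w\to0$ along a ray, with $|y|+|z|=O(|\log\rho|)$. On an end, $m=1/a+O(w)$ and $z$ is bounded.

**Lemma 1.** *The trajectory $\gamma$ has an end.*

*Proof.* The trajectory extends to a bounded holomorphic function on a strip around the real axis. On each horizontal line of such a strip, $y$ and $z$ are bounded solutions of stable linear equations driven by $x$. Hence $|y|+|z|\le C(1+\sup|x|^2)$, with $C$ independent of the strip.

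If $\sup|x|$ stayed bounded as the strip was widened, the widening could continue indefinitely. Liouville's theorem would then make $\gamma$ constant. So there are points with $|x|=1/\rho_0$ arbitrarily large and $|y|+|z|\le C\rho_0^{-2}$.

From such a point, move $w$ radially to zero. As long as $|m|\le2/a$, Eq. (7) and Gronwall's inequality give

$$|y|+|z|\le C'[\rho_0^{-2}+\log(\rho_0/\rho)].$$

Thus $w^3(y-z+I)=O(\rho_0)$, and for small $\rho_0$ the bound on $m$ persists down to $w=0$. ∎

For a solution of Eq. (3), define

$$p=-\xi/\dot x=mw^3\xi,\qquad \hat\eta=\eta+(\dot y+\sigma y)p,\qquad \hat\zeta=\zeta+\dot zp.$$

Put $d\omega=-dt/\dot x=m^2w^4\,dw$ and $D=\hat\eta-\hat\zeta-\sigma yp$. Differentiation gives

$$
\begin{aligned}
dp&=-\sigma p\,dt+D\,d\omega,\\
d\hat\eta&=[\sigma(1-\sigma)yp-\hat\eta]\,dt+(\dot y+\sigma y)D\,d\omega,\\
d\hat\zeta&=-[\sigma\dot zp+r\hat\zeta]\,dt+\dot zD\,d\omega.
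\end{aligned}\tag{8}
$$

On an end, $\dot y=O(\rho^{-2})$ and $\dot z=O(\rho^{-1})$, so this linear system has bounded coefficients with respect to $w$. Hence $(p,\hat\eta,\hat\zeta)$ has a limit $(\alpha,\eta_0,\zeta_0)$, and the limit is nonzero if $\psi\ne0$. We call $\alpha$ the *time shift* of $\psi$, because it measures the displacement of the singular time.

**Lemma 2.** *Given finitely many nonzero solutions of Eq. (3), with arbitrary values of $\sigma$, there is one end on which all their time shifts are nonzero.*

*Proof.* We start from any end and move to a nearby singularity on a distant sheet.

*Choice of the path.* The variable $\hat y=y+(d/a)\log w$ satisfies

$$d\hat y/dw=mw(c-y)-(d/a)\,m\,[b+w^2(y-z+I)].\tag{9}$$

Thus $\hat y,z,p,\hat\eta,\hat\zeta$ have bounded $w$-derivatives near zero in every sector of bounded opening. Their limits are therefore unchanged if $w$ first makes $n$ turns about zero on a circle whose radius tends to zero. On this $n$th sheet, $y$ has gained the term $n\beta$, where $\beta=-2\pi\mathrm i\,d/a$.

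Fix a root $W_*$ of $a-\beta W^3$ and a positive integer $k$. Let $\Gamma$ be the path that runs from $0$ straight toward $W_*$, makes $k$ turns on a small circle about $W_*$, and returns straight to $0$. Put $\varrho=n^{-1/3}$. On the $n$th sheet, let $w=\varrho W$ with $W$ following $\Gamma$. We let $n\to\infty$ with $k$ fixed.

While $m$ is bounded, Eqs. (7) and (9) give $z=O(1)$ and $\hat y=O(1/\varrho)$. Consequently, uniformly on $\Gamma$,

$$w^3(y-z+I)=\beta W^3+o(1),\qquad m=m_0+o(1),\qquad m_0=(a-\beta W^3)^{-1}.$$

So $m$ does remain bounded, and the last segment of $\Gamma$ is a new end. Time measured from the old singularity is $t=\varrho^2[\tau+o(1)]$, where $\tau=\int m_0W\,dW$.

*Estimates along the path.* We have $|y|\le C(n+|\log\rho|)$, $|\dot y|\le C(\rho^{-2}+|y|)$ and $|\dot z|\le C/\rho$. With $B=|y|+|\dot y|+|\dot z|$, it follows that

$$\int|d\omega|=O(\varrho^5),\qquad \int|dt|+\int B\,|d\omega|=O(\varrho^2),$$

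$$\int(|y|+|\dot z|)\,|dt|+\int B|y|\,|d\omega|=O(1/\varrho).$$

Let $K=\sup|p|$ and $M=\sup|\hat\eta-\hat\zeta|$ along the path. Integrating Eq. (8) gives

$$
\begin{aligned}
p&=\alpha+\int(\hat\eta-\hat\zeta)\,d\omega+O(\varrho^2K),\\
\hat\eta-\hat\zeta&=\eta_0e^{-t}-\zeta_0e^{-rt}+O(K/\varrho+\varrho^2M).
\end{aligned}
$$

Hence $K=O(|\alpha|+\varrho^5M)$ and $M=O(|\eta_0-\zeta_0|+\varrho^2+K/\varrho)$.

*The new time shift.* Denote it by $\alpha'$, and put

$$J_0=\int_\Gamma m_0^2W^4\,dW,\qquad J_1=\int_\Gamma\tau\, m_0^2W^4\,dW.$$

There are three cases.

1. If $\alpha\ne0$, then $K=O(1)$ and $M=O(1/\varrho)$, so $\alpha'=\alpha+O(\varrho^2)$.
2. If $\alpha=0$ and $\eta_0\ne\zeta_0$, then $K=O(\varrho^5)$ and $M=O(1)$, so $\alpha'=\varrho^5[(\eta_0-\zeta_0)J_0+o(1)]$.
3. If $\alpha=0$ and $\eta_0=\zeta_0\ne0$, then $K=O(\varrho^7)$ and $M=O(\varrho^2)$, so $\alpha'=\varrho^7[(r-1)\eta_0J_1+o(1)]$.

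For one turn about $W_*$,

$$T_0=\oint m_0W\,dW=-\frac{2\pi\mathrm i}{3\beta W_*},\qquad T_1=\oint m_0^2W^4\,dW=\frac{\partial T_0}{\partial\beta}=-\frac{2T_0}{3\beta}.$$

Both are nonzero. Each turn adds $T_0$ to $\tau$, so $J_0=kT_1$ and $J_1=\frac12T_0T_1k^2+O(k)$. Fix $k$ with $J_1\neq0$. For large $n$, all the finitely many values $\alpha'$ are then nonzero. ∎

### C. Separation of the clusters

Fix two nodes $i,j$. Let $S\subset\mathbb C^{3N}$ be the set of states whose local solution has $x_i\equiv x_j$. By the identity theorem, $S$ is preserved by analytic continuation along any path in complex time.

We study $S$ at infinity. Let $\mathcal C$ be the set of $u\in\mathbb C^N$ with all $\operatorname{Re}u_k>0$ for which

$$w_nX^{(n)}\to(u,Y,Z)$$

for some states $X^{(n)}\in S$, some complex numbers $w_n\to0$, and some finite $Y,Z$. Every $u\in\mathcal C$ has $u_i=u_j$.

**Lemma 3.** *Suppose that, along a sequence $h\downarrow0$, the set $S$ contains states*

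$$X^{(h)}=\mathbf 1\otimes\gamma(0)+h\sum_qv^q\otimes\psi^q(0)+o(h),$$

*where $Lv^q=\lambda^qv^q$ and $\psi^q$ solves Eq. (3) with $\sigma=\varepsilon\lambda^q$. Let $\alpha^q$ be the time shifts on a common end, and put $v=\sum_q\alpha^qv^q$. Then some $u\in\mathcal C$ has $u_k\ne u_l$ whenever $v_k\ne v_l$.*

*Proof.* Continue the network solution along the path that defines the end, on whose last part $w=\rho e^{\mathrm i\vartheta}$. Up to a fixed small radius $\rho_0$, the expansion in $h$ persists by smooth dependence on initial data.

Beyond that radius, put $U=(P,Q,R)=w^3(X-\mathbf 1\otimes\gamma)$. With powers of $P$ taken entrywise, Eqs. (1) and (7) give

$$
\begin{aligned}
\frac{dP}{dw}&=\Big[\frac{3(1-am)}w+2bm-\varepsilon mwL\Big]P+mw(Q-R)+m\Big[\frac{bw-3a}{w^3}P^2-\frac{a}{w^5}P^3\Big],\\
\frac{dQ}{dw}&=\frac3wQ-m\Big[2d\,P+wQ+\frac d{w^2}P^2\Big],\\
\frac{dR}{dw}&=\frac3wR+mrw(sP-R).
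\end{aligned}
$$

The linear coefficients are bounded, except for the terms $3Q/w$ and $3R/w$. These only shrink $Q$ and $R$ as $\rho$ decreases. The linear propagator toward zero is therefore uniformly bounded. While $|U|\le\rho^2$, the nonlinear terms are at most $C|U|^2/\rho^3$.

Let $U^1$ be the linear solution corresponding to $\sum_qv^q\otimes\psi^q$. It is bounded, and its $P$-component tends to $av$.

Fix a small $\delta>0$, and stop at $\rho^2=h/\delta$. The integral of $h^2\rho^{-3}$ over the traversed radii is at most $h\delta/2$. Variation of constants and a continuity argument therefore give $|U|\le Ch$ throughout, and

$$U=hU^1+o(h)+O(h\delta),$$

where $C$ and the constant in $O(h\delta)$ are independent of $\delta$.

At the stopping point, $wX=w\,\mathbf 1\otimes\gamma+U/w^2$ is bounded, and $w\gamma\to(1,0,0)$ as $h\to0$. Along a subsequence we obtain

$$u=\mathbf 1+\delta e^{-2\mathrm i\vartheta}av+O(\delta^2)\in\mathcal C.$$

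For small $\delta$, this vector has the required property. ∎

The next lemma shows that the network itself carries out colour refinement.

**Lemma 4.** *For every $u\in\mathcal C$, there is an equitable partition $\mathcal Q$ such that $u$ is constant on its cells and $i,j$ share a cell.*

*Proof.* Among the points of $\mathcal C$ that separate every pair separated by $u$, choose one with the largest number of distinct entries, and rename it $u$. Let $\mathcal Q$ be its partition into level sets. Nodes $i,j$ share a cell, so it remains to show that $\mathcal Q$ is equitable.

*Rescaling.* Treat $w$ now as a small constant. In the variables $(u,Y,Z)=wX$ and $\tau=t/w^2$, Eq. (1) becomes

$$
\begin{aligned}
u'&=-au^3+wbu^2+w^2(Y-Z)+w^3I-\kappa Lu,\\
Y'&=-wdu^2-w^2Y+w^3c,\\
Z'&=w^2r(su-wsx_R-Z),
\end{aligned}\tag{10}
$$

with $\kappa=\varepsilon w^2$. For the moment, regard $w$ and $\kappa$ as independent parameters. At $w=\kappa=0$, the variables $Y,Z$ are constant and

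$$u_k(\tau)=[2a(\tau-\theta_k)]^{-1/2},\qquad\theta_k=-\frac1{2au_k(0)^2}.$$

Since $\operatorname{Re}u_k(0)>0$, distinct cells have distinct singular times $\theta_k$.

*A loop that only detects the coupling.* Take distinct cells $V,V'$, with singular times $\theta,\theta'$. Join $0$ to $\theta$ and to $\theta'$ by simple arcs that meet only at $0$ and avoid the other singular times. Let $\ell,\ell'$ be the loops that follow these arcs, circle their endpoints once, and return. Continue Eq. (10) along the Pochhammer loop $\ell\ell'\ell^{-1}\ell'^{-1}$.

This defines a return map $\Phi_{w,\kappa}$. It is holomorphic in the parameters near zero and in the initial state near the chosen point $(u,Y,Z)$.

We claim that $\Phi_{w,0}$ is the identity. When $\kappa=0$, the nodes are uncoupled. For each $k$, the loop has winding number zero about $\theta_k$, so it is contractible in $\mathbb C\setminus\{\theta_k\}$. The solution of node $k$ at $w=0$ continues along every path of a fixed contracting homotopy. By compactness, so do the solutions for small $w$ and nearby initial data. The monodromy theorem proves the claim.

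In coordinates $(\theta_k,Y_k,Z_k)$ we may thus write

$$\Phi_{w,\kappa}=\mathrm{id}+\kappa\Psi_{w,\kappa},$$

with $\Psi_{w,\kappa}$ holomorphic.

*The first-order effect.* At $w=0$, the quantity $\tau-1/(2au_k^2)$ has derivative $-\kappa(Lu)_k/(au_k^3)$. So the $\theta_k$-component of $\Psi_{0,0}$ at the chosen point is

$$\Psi_k=-\frac1a\sum_lL_{kl}\oint u_k^{-3}u_l\,d\tau .$$

Let $k\in V$. The integral depends on the cell of $l$ as follows.

* If $l\in V$, the integrand is a polynomial, and the integral vanishes.
* If $l\notin V\cup V'$, the loop is contractible in $\mathbb C\setminus\{\theta,\theta_l\}$, because $\ell'$ is. The integral again vanishes.
* If $l\in V'$, the integrand is $\pm2a(\tau-\theta)^{3/2}(\tau-\theta')^{-1/2}$, and it changes sign along each of $\ell,\ell'$. The Pochhammer integral is then, up to sign, twice the integral over a large circle. The coefficient of $1/\tau$ at infinity is $\pm2a\cdot\frac38(\theta-\theta')^2$.

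Therefore, with a sign independent of $k\in V$,

$$\Psi_k=\pm3\pi\mathrm i\,(\theta-\theta')^2\sum_{l\in V'}L_{kl}.\tag{11}$$

*Iteration.* Suppose the sum in Eq. (11) differs for two nodes $k,k'\in V$. Take the points $w_nX^{(n)}$ that converge to $(u,Y,Z)$, put $\kappa_n=\varepsilon w_n^2$, and fix a small $T>0$. Apply $\Phi_{w_n,\kappa_n}$ to the $n$th point $\lfloor T/|\kappa_n|\rfloor$ times.

All iterates belong to $w_nS$ and stay within $O(T)+o(1)$ of the chosen point. Pass to a subsequence along which $\kappa_n/|\kappa_n|\to e^{\mathrm i\varphi}$ and the final iterates converge. The limit gives a new point of $\mathcal C$, for which

$$\theta_k-\theta_{k'}=Te^{\mathrm i\varphi}(\Psi_k-\Psi_{k'})+O(T^2)\ne0 .$$

For small $T$, all entries that were distinct remain distinct. This contradicts the maximality of $u$, so $\mathcal Q$ is equitable. ∎

*Proof of Theorem 1(ii).* For each eigenvalue $\lambda$ with $\Lambda(\varepsilon\lambda)>0$, choose a basis of the backward-decaying solutions in (F1). Denote all these solutions by $\psi^q$. By Lemmas 1 and 2, there is an end on which every $\alpha^q$ is nonzero.

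Each tangent vector of $\mathcal U$ has a unique form $\sum_qv^q\otimes\psi^q(0)$, with $v^q$ in the corresponding eigenspace. It determines $v=\sum_q\alpha^qv^q$ linearly. If some vector of $E^u$ distinguishes nodes $k,l$, then $v_k-v_l$ is a nonzero linear form on the tangent space. The kernels of these finitely many forms are the subspaces to be avoided. Outside them, $v$ separates every pair that $E^u$ separates.

Suppose the conclusion fails for a curve with such a tangent. Then one pair $i,j$, taken from different cells of $\mathcal P$, has $x_i\equiv x_j$ along a sequence $h\downarrow0$. Lemmas 3 and 4 give an equitable $\mathcal Q$ in which $i,j$ share a cell and on whose cells $v$ is constant. Hence $E^u\subset\mathbb R^{\mathcal Q}$. By Eq. (2), $\mathcal Q$ refines $\mathcal P$, which is a contradiction. ∎

*Proof of Corollary 3.* Let $E$ be spanned by the eigenvectors with eigenvalue below $\mu_{ij}$. In $\mathcal P(E)$, the nodes $i,j$ share a cell and $\lambda_\perp\ge\mu_{ij}$. Since $b^2/(3a)=3$, Theorem 2 gives the first assertion.

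For the second, let $\nu$ be carried by the equilibrium. Its $x$-coordinate solves $x^3+2x^2+4x+2.2=0$, so $-0.72<x<-0.71$. For $0\le\sigma\le5/4$, the linear coefficient of the monic characteristic polynomial of Eq. (3) is

$$\sigma+3x^2+4x+r(\sigma+3x^2-6x+5)<1.25-1.324+0.073<0.$$

A real monic polynomial whose roots all have nonpositive real part has nonnegative coefficients. Hence $\Lambda(\sigma)>0$ on $[0,5/4]$.

If $\varepsilon\mu_{ij}\le5/4$, Theorem 1 therefore gives a solution that is bounded as $t\to-\infty$ and has $x_i\not\equiv x_j$. Its time translates start in one bounded set and reach a fixed separation at arbitrarily late times. So the pair is not uniformly synchronized. ∎

### D. Application to link removal

Remove one link, leaving the network connected, and mark the new eigenvalues by primes. The Laplacian changes by rank one, so interlacing gives $\lambda_3'\ge\lambda_2$. If $\lambda_2'<\lambda_2$, the new Fiedler vector $f$ is therefore unique up to scale. Equation (5) and Corollary 3 now give the following.

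**Corollary 4.** *Let $\mathcal P(f)=\mathcal P(\operatorname{span}f)$.*

*(i) If Eq. (4) holds and $\varepsilon\lambda_2'<\sigma_c\le\varepsilon\lambda_2$, the pattern on $\mathcal U$ after the removal is exactly $\mathcal P(f)$.*

*(ii) At the standard parameters, suppose $\varepsilon\lambda_2>3$ and $\varepsilon\lambda_2'\le5/4$. Before the removal, all pairs are uniformly synchronized. Afterwards, the uniformly synchronized pairs are exactly those within cells of $\mathcal P(f)$.*

So the removal leaves a cluster precisely when colour refinement of the new Fiedler vector leaves a cell with two or more nodes.

**The five-node experiment.** The network of Ref. [5] is a ring of five nodes with shortcuts 1–3, 1–4 and 2–5. We assume Eq. (4), with the reported values $\sigma_c\approx0.94$ and $\varepsilon\approx0.35$. By Eq. (5), a pair survives when $\mu_{ij}\ge\sigma_c/\varepsilon\approx2.7$.

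* In the intact network, $\lambda_2=3$, so every pair survives.
* Without link 2–5, $\lambda_2'=3-\sqrt2$ and $f=(0,\cos\frac\pi8,\cos\frac{3\pi}8,-\cos\frac{3\pi}8,-\cos\frac\pi8)$. All entries differ, so no pair survives.
* Without link 1–3, the eigenvalues $2,3,4$ have eigenvectors $(1,0,-2,0,1)$, $(0,1,0,-1,0)$ and $(1,0,0,0,-1)$. Hence $\mu_{15}=4$, $\mu_{24}=3$, and all other $\mu_{ij}$ equal $2$. Exactly the pairs $(1,5)$ and $(2,4)$ survive.

These are the three observed outcomes. For the last network, Eq. (5) also gives a further stage, $\sigma_c/4\le\varepsilon<\sigma_c/3$, in which only $(1,5)$ survives.

**Failure of the eigenvector rule.** Let $\tilde\mu_{ij}$ be the smallest eigenvalue with an eigenvector that distinguishes $i$ from $j$. The rule of Ref. [6] places the threshold at $\sigma_c/\tilde\mu_{ij}$. Always $\mu_{ij}\le\tilde\mu_{ij}$, and the ratio can be arbitrarily large.

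To see this, take two stars, each with $n\ge2$ leaves. Join both hubs to a new node $i$, and attach a pendant node $j$ to $i$. The reflection that exchanges the stars lets us split the eigenvectors into even and odd ones. Odd vectors vanish at $i$ and $j$.

Let $v\perp\mathbf 1$ be even, with value $v_0$ at the hubs. Then

$$|v|^2\le|v-v_0\mathbf 1|^2\le\sum_{\text{leaves of the stars}}(v_k-v_0)^2+3(v_i-v_0)^2+2(v_j-v_i)^2\le2\,v^{T}Lv .$$

Thus $\tilde\mu_{ij}\ge1/2$.

The test vector equal to $\pm1$ on the two stars, and zero at $i,j$, gives $\lambda_2\le1/(n+1)<1/2$. A Fiedler vector is therefore odd. It is nonzero at the hubs, since otherwise the eigenvalue equation would make it vanish at every leaf too. So the cell of a hub contains neither $i$ nor $j$. Node $i$ is linked to that cell and node $j$ is not, so refinement separates them. Consequently

$$\mu_{ij}=\lambda_2\le\frac1{n+1},\qquad \frac{\tilde\mu_{ij}}{\mu_{ij}}\ge\frac{n+1}2 .$$

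Under Eq. (4), the rule predicts synchrony of $i,j$ throughout $2\sigma_c\le\varepsilon<(n+1)\sigma_c$, yet Theorem 1 shows that they separate. This does not contradict the spectral-block theorem of Ref. [6], which concerns nodes with identical external links. It shows that equality of eigenvector entries must be followed by refinement.

## V. DISCUSSIONS AND CONCLUSION

Theorem 1 concerns the motions that emerge from the synchronous state. It does not assert that separated nodes stay apart forever. Nor does it assert that the selected pattern attracts nearby solutions at later times. We have proved attraction only when $\varepsilon\lambda_\perp>b^2/(3a)$, a stronger coupling than was used in Ref. [5]. Between the two thresholds, transverse stability depends on the motion of the clusters and remains to be decided by methods such as those of Refs. [2,3].

The single-crossing property in Eq. (4) and the value $0.94$ are numerical findings of Ref. [5], and we have used them only where stated. Theorems 1 and 2 and Corollaries 3 and 4(ii) do not depend on them. Theorem 2 also bounds the cluster error caused by bounded noise, or by parameter mismatch along bounded trajectories.

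In summary, the pattern in which an HR network leaves synchrony is determined exactly by two operations. The MSF selects the unstable Laplacian modes, and colour refinement accounts for all the further separation caused by the nonlinearity. This holds for every connected undirected network and every coupling strength, and it replaces the approximate symmetry and eigenvector criteria by a necessary and sufficient one.
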